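# A Dichotomy for Stable Sets with Matroid Constraints

Claude

*Autonomous unpublished manuscript*

## Abstract

The Independent Stable Set problem of Fomin, Golovach, Korhonen, and Saurabh asks for $k$ pairwise nonadjacent vertices that are independent in a matroid given by an oracle. We determine its oracle complexity on every hereditary graph class closed under disjoint union.

- On each such class, either $f(k)\cdot n$ oracle calls suffice or $(n/k)^{\Omega(k)}$ calls are necessary. The hard classes are described by explicit obstructions, which come from strongly connected digraphs with two incomparable cycles.
- If the class omits some half graph or is closed under adding false twins, the same obstructions decide whether the problem is solvable in time $f(k)\cdot n^5$. With two matroids, we obtain a running-time dichotomy without either extra assumption.
- Our algorithm also shows that Stable Set is fixed-parameter tractable on every hereditary class that, for each $\ell\ge2$, omits some cycle power $C_{\ell t}^{t-1}$.

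All lower bounds are unconditional.

## 1 Introduction

A *framework* is a graph $G$ together with a matroid $\mathcal M$ on $V(G)$. Fomin, Golovach, Korhonen, and Saurabh [5] introduced the following problem. As they do, we use "stable" for graphs and "independent" for matroids.

> **Independent Stable Set**
> *Input:* A framework $(G,\mathcal M)$ and an integer $k$.
> *Task:* Decide whether some set of $k$ vertices is both stable and independent.

Uniform matroids give Stable Set, and partition matroids give Rainbow-Stable Set. We also consider the *two-matroid version*, in which the set must be independent in two given matroids.

For oracle matroids, it is shown in [5] that the problem is fixed-parameter tractable (FPT) on graphs of bounded degeneracy. In contrast, $f(k)\cdot n^{o(k)}$ oracle calls do not suffice on bipartite, chordal, claw-free, or AT-free graphs. The question behind that work is which algorithms for stable sets survive a matroid constraint. We identify what separates the two behaviors.

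Let $D$ be a digraph, possibly with loops. The graph $D\langle t\rangle$ has vertex set $V(D)\times\{1,\dots,t\}$, and its edges are the pairs
$$\{(a,i),(b,j)\}\quad\text{with $i<j$ and $(a,b)$ an arc of $D$.}$$
For example, a single arc gives the *half graphs*. A class $\mathcal G$ *realizes* $D$ if $D\langle t\rangle\in\mathcal G$ for all $t$.

An *obstruction* is a strongly connected digraph with two directed cycles, neither of whose vertex sets contains the other. Loops count as cycles. A hereditary class is *obstruction-free* if it realizes no obstruction.

- Theorems 1 and 2 give the oracle dichotomy. On a hereditary class closed under disjoint union, $f(k)\cdot n$ calls suffice if the class is obstruction-free. Otherwise $(n/k)^{\Omega(k)}$ calls are needed, even with randomization.
- Theorem 3 is our main algorithmic result. With Theorem 2, it solves Independent Stable Set in time $f(k)\cdot n^5$ on every obstruction-free class that realizes no strongly connected digraph with three or more vertices. This covers biclique-free graphs and interval graphs.
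- Theorem 4 gives the running-time dichotomies, and Theorem 5 gives the application to Stable Set. For one matroid, the running time on the remaining obstruction-free classes is left open (Section 7).

**Earlier work.** The hard graphs in [5] arise from three obstructions with at most three vertices. Our lower bound extends that construction, whose hidden-basis argument goes back to Jensen and Korte [9] and Lovász [10].

Without matroids, Dreier, Mählmann, and Siebertz [3] proved that Stable Set is FPT when semi-induced half graphs and co-matchings have bounded order. Husić, Thomassé, and Trotignon [8] proved that it is FPT on even-hole-free graphs, where Hoang [7] recently gave a polynomial algorithm. Theorem 5 covers the classes of both [3] and [8].

Bonnet et al. [1] used cycles of half graphs in hardness proofs and Ramsey arguments on sequences of stable sets in algorithms. Our search in Section 4 resembles the progressive exploration of Fabiański et al. [4]. The limit space in Section 5 is related to the graphons of bounded VC-dimension studied by Lovász and Szegedy [11].

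## 2 Preliminaries

**Graphs.** We write $[k]=\{1,\dots,k\}$ and use $N(v)$ for the open neighborhood of $v$. A class is *hereditary* if it is closed under induced subgraphs. *Strong* means strongly connected. A *digon* is a directed cycle of length two, and an arc is *single* if its reverse is absent.

The *rows* of $D\langle t\rangle$ are the stable sets $V(D)\times\{i\}$, and its *columns* are the sets $\{a\}\times[t]$. By definition,
$$\text{if $(a,b)$ is an arc and $(a,i),(b,j)$ are nonadjacent, then } i\ge j.\tag{1}$$

**Proposition 1** ([2]). *A hereditary class in which the neighborhoods have unbounded VC-dimension contains all bipartite graphs, all split graphs, or all co-bipartite graphs.*

These three classes realize, respectively, a path of two digons, the same path with a loop at its center, and a digon with two loops. All three are obstructions. Hence obstruction-free classes have bounded VC-dimension.

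**Proposition 2** ([6]). *Let a set system on a finite probability space have VC-dimension at most $d$. A subfamily whose pairwise symmetric differences have measure at least $\delta>0$ has size bounded in terms of $d$ and $\delta$.*

**Matroids.** Matroids are given by independence oracles and are truncated to rank at most $k$. Closure is denoted by $\mathrm{cl}$. We use two standard facts.

- If $X\cup Y$ is independent, then $\mathrm{cl}(X)\cap\mathrm{cl}(Y)=\mathrm{cl}(X\cap Y)$.
- Let $\mathcal H$ be a family of $r$-subsets of a set $U$ with $|U|>r$, any two sharing at most $r-2$ elements. The $r$-subsets outside $\mathcal H$ are the bases of a (sparse paving) matroid $P(U,\mathcal H)$, in which all smaller sets are independent.

**Parameterized Complexity.** Here FPT means time $f(k)\cdot n^{O(1)}$. The function $f$ depends on the graph class. Since the classes are arbitrary, we do not require $f$ to be computable. Our algorithms are deterministic and need no description of the class.

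> **Rainbow-Stable Set**
> *Input:* A graph whose vertices are partitioned into colors $V_1,\dots,V_k$.
> *Task:* Find a stable set with one vertex of each color, or report that none exists.

In the *list problem*, we are given possibly overlapping sets $L_1,\dots,L_k$ and seek distinct, pairwise nonadjacent vertices $v_a\in L_a$. Perfect hash families [12] reduce it to $f(k)\log n$ instances of Rainbow-Stable Set on induced subgraphs.

## 3 Unconditional lower bounds from obstructions

**Theorem 1.** *Let $\mathcal G$ be closed under disjoint union and realize a strong digraph $D$ with $\ell\ge2$ vertices. Let $k=p\ell$ and $n=kt$, where $p\ge1$ and $t\ge2$. Every algorithm for the two-matroid version on $\mathcal G$ with error probability at most $1/3$ makes at least $\frac13(n/k)^{k/\ell}$ oracle calls in expectation on some $n$-vertex input. If $D$ is an obstruction, the same holds for Independent Stable Set.*

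*Proof.* Let $G$ consist of $p$ disjoint copies of $D\langle t\rangle$. For $z\in[t]^p$, let $S_z$ be the stable set that takes row $z_x$ from copy $x$. By (1) and strong connectivity, these are the only stable sets with exactly one vertex in every column.

Suppose that $D$ is an obstruction. Then it has vertices $a,b$, each lying on a cycle that avoids the other. Let $U$ be the union of the columns of $a$ and $b$ in all copies. Put $W_z=S_z\cap U$ and $\mathcal H=\{W_z:z\in[t]^p\}$. These sets have size $2p$, and any two share at most $2p-2$ elements.

Let $\mathcal M$ be the direct sum of $P(U,\mathcal H)$ and a uniform matroid of rank one on each remaining column. Define $\mathcal M_z$ in the same way from $\mathcal H\setminus\{W_z\}$.

Consider a stable basis $S$ of one of these matroids. It has one vertex in each column outside $U$. In each copy it has at most one vertex in column $a$. Indeed, take a cycle through $a$ that avoids $b$. If it is a loop, the column is a clique. Otherwise, (1) forces a vertex of $S$ in column $a$ into the same row as the vertices chosen for the rest of the cycle.

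The same applies to $b$. Since $|S\cap U|=2p$, every column is used once, so $S=S_z$ for some $z$.

Thus $\mathcal M$ gives a no-instance and each $\mathcal M_z$ gives a yes-instance. Their oracles differ only on sets $X$ with $X\cap U=W_z$. On input $\mathcal M$, the algorithm must therefore query such a set with probability at least $1/3$, for each of the $t^p$ choices of $z$.

For two matroids and any strong $D$, use the partition matroid of the columns together with $P(V(G),\{S_z:z\in[t]^p\})$, and count queries in the same way. ∎

## 4 Independent Stable Set on obstruction-free classes

**Theorem 2.** *On an obstruction-free class $\mathcal G$, Independent Stable Set can be solved with $f(k)\cdot n$ oracle calls, $f(k)$ calls to the list problem, and $f(k)\cdot n^2$ further time. If $\mathcal G$ realizes no strong digraph with at least two vertices, the same holds for the two-matroid version.*

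*Proof.* We use a branching algorithm. Initially $L_a=V(G)$ for all $a\in[k]$. Step $i$ of a branch is as follows.

1. Call a flat *known* if it is spanned by vertices chosen in earlier steps. Call two vertices equivalent if they belong to the same known flats. Branch over all ways to restrict each list $L_a$ to one equivalence class.
2. Let $F_a^i$ be the intersection of the known flats containing $L_a$, or $V(G)$ if there are none.
3. Solve the list problem. If it has no solution, abandon the branch. Otherwise choose a solution $(v^i_1,\dots,v^i_k)$ and call it a *row*.

The branch stops when some $2k$ of its rows satisfy the following conditions.

- For each $a$, the flat $F_a^i$ is the same flat $F_a$ for all these rows.
- There is a digraph $D$ on $[k]$ such that, for these rows $i<j$, the vertices $v_a^i,v_b^j$ are adjacent exactly when $(a,b)\in D$.
- No strong component of $D$ is an obstruction.

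We then search these rows by brute force for a stable independent set of size $k$.

**Claim 2.1.** *The length of a branch is bounded in terms of $k$ and $\mathcal G$.*

*Proof.* Choose $t\ge 2k+1$ such that $\mathcal G$ omits $Q\langle t\rangle$ for every obstruction $Q$ with at most $k$ vertices. The flats $F_a^i$ decrease with $i$, so they change at most $k^2$ times in total. By Ramsey's theorem, a long branch has $t$ rows with constant flats in which all pairs of rows have the same adjacencies and equalities. These rows define a digraph $D$.

Suppose that a strong component $Q$ of $D$ is an obstruction. We check that the vertices $v_a^i$ with $a\in Q$ are distinct. If $v_a^i=v_b^j$ for $a\ne b$ and all $i<j$, then the second row repeats a vertex. Also $v_b^i\ne v_b^j$, because $b$ has an in-neighbor $a\ne b$, and $v_a^i$ is adjacent to only one of them. So these vertices induce $Q\langle t\rangle$, a contradiction. Hence the branch stops. ∎

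Each step has boundedly many children and uses $f(k)\cdot n$ oracle calls. This gives the stated bounds.

For correctness, let $\{s_1,\dots,s_k\}$ be a solution. Follow the branch that keeps $s_a\in L_a$ for all $a$. It is never abandoned, so it stops, and $s_a\in F_a$.

**Claim 2.2.** *The $2k$ rows at which this branch stops contain a solution.*

*Proof.* Renumber them $1,\dots,2k$. We have $v_a^i\in F_a$. For every set $Y$ of vertices from rows before $i$, step 1 ensures that
$$F_a\not\subseteq\mathrm{cl}(Y)\quad\Longrightarrow\quad v_a^i\notin\mathrm{cl}(Y).\tag{2}$$
In particular, $v_a^1,\dots,v_a^k$ span $F_a$.

Consider an independent $k$-set $I$ whose elements have labels in $[k]$, where an element labeled $a$ lies in $F_a$. Let $J$ be the set of labels used. Call $I$ *admissible* if no label used more than once lies on a cycle of $D[J]$. The given solution is admissible.

Choose an admissible $I$ with $|J|$ minimum. By exchanges that preserve labels, we may assume that $I$ lies in the first $k$ rows.

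Order the strong components of $D[J]$ so that arcs between components point backward. We process them in this order, replacing their elements by elements with the same labels from the next unused rows among $k+1,\dots,2k$.

If a component is a single vertex $a$, replace the elements $u$ labeled $a$ one at a time, using $v_a^i$ from a new row each time. Independence is preserved by (2) with $Y=I-u$.

Now consider a component with $r\ge2$ vertices. Each of its labels is used once, and the vertex sets of its cycles form a chain. List its vertices $a_1,\dots,a_r$ in nonincreasing order of the length of a shortest cycle through them. Then every cycle through $a_j$ contains $a_{j+1},\dots,a_r$. Let $u_j\in I$ have label $a_j$.

For $j<j'$ we have
$$F_{a_j}\subseteq\mathrm{cl}(I-u_{j'}).$$
Otherwise we could replace $u_{j'}$ by a second element labeled $a_j$. The result would be admissible, since $a_j$ lies on no cycle of $D[J-a_{j'}]$, and it would use fewer labels.

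Put $E_j=\mathrm{cl}(I\setminus\{u_{j+1},\dots,u_r\})$. Intersecting the above inclusions gives $F_{a_j}\subseteq E_j$; for $j=r$ this holds because $I$ is a basis. On the other hand, $u_j\in F_{a_j}\setminus E_{j-1}$. By (2), the next unused row $i$ satisfies $v_{a_j}^i\in E_j\setminus E_{j-1}$ for every $j$. We can therefore replace all of $u_1,\dots,u_r$ from this one row and preserve independence.

At most $k$ new rows are used. In the final set, vertices from one row are nonadjacent. Vertices from different rows are nonadjacent by the order of the components, and because repeated labels have no loops. ∎

For two matroids, use the known flats of both, and require in the stopping rule that all strong components of $D$ are single vertices. Claim 2.1 has the same proof. In Claim 2.2, keep a separate set $I$ for each matroid, with every label used once. Only single-vertex replacements occur, and both sets end as the same stable set. ∎

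## 5 An algorithm for Rainbow-Stable Set

**Theorem 3.** *Let $\mathcal G$ be an obstruction-free class that realizes no strong digraph with at least three vertices. Then Rainbow-Stable Set on $\mathcal G$ can be solved in time $f(k)\cdot n^{4.1}$.*

Guessing a solution vertex removes one color at the price of a factor $n$. We instead show that a bounded number of calls with $k-1$ colors either finds a solution or divides the instance into pieces of smaller total cost. The proof has a combinatorial part and a compactness part.

### 5.1 Critical digraphs

In this subsection, digraphs are loopless and $k\ge5$. A digraph is *loose* if its strong components have at most two vertices. A digraph on $[k]$ is *critical* if it is strong and all its proper induced subdigraphs are loose.

In a critical digraph $C$, no two digons meet, and every cycle of length at least three is Hamiltonian. Strong connectivity gives such a cycle, and every further arc must form a digon with one of its arcs. Thus $C$ consists of a Hamiltonian cycle and the reverses of some pairwise disjoint arcs of that cycle.

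The Hamiltonian cycle is unique. We denote it by $h(C)$ and regard it as a cyclic permutation.

**Lemma 1.** *If critical digraphs $C,C'$ have the same out-neighborhoods at all vertices outside a set $S$ with $|S|\le2$, then $h(C)=h(C')$.*

*Proof.* Write $h,h'$ for the two cycles. Suppose that $d\notin S$ and $h(d)\ne h'(d)$. Then $d$ has the two out-neighbors
$$u=h^{-1}(d)=h'(d),\qquad v=h(d)=h'^{-1}(d).$$
Since digons are disjoint, $(u,d)$ belongs only to $C$ and $(v,d)$ belongs only to $C'$. Hence $S=\{u,v\}$.

Let $w=h^{-1}(u)$, so $w\notin S\cup\{d\}$. As $h'(d)=u$, we have $h'(w)\ne h(w)$. The same argument gives $S=\{h^{-1}(w),u\}$. This forces $k=4$, a contradiction.

So $h$ and $h'$ agree outside $S$. They cannot differ by a transposition, since they have the same parity. ∎

**Lemma 2.** *Let $C,C'$ be critical digraphs in which some vertex has the same in-neighbors and the same out-neighbors. There is a partition of $[k]$ into blocks $B_1,\dots,B_r$ of size at most two with the following property.*

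*Let $\Gamma$ consist of the arcs of $C$ going to a block of larger index and the arcs of $C'$ going to a block of smaller index. For every $J\subsetneq[k]$, contracting the blocks in $\Gamma[J]$ gives an acyclic digraph.*

*Proof.* The given vertex is incident with an arc that is single in both digraphs. This arc lies on both Hamiltonian cycles. Number the vertices so that it is $(k,1)$ and $h(C')=(1,2,\dots,k)$.

Put $h=h(C)$, and let $\prec$ be the order along $h$ from $1$ to $k$. The only arcs of $C$ going forward in $\prec$ have the form $(a,h(a))$.

Divide $1,\dots,k$ into consecutive groups, namely the digons of $C'$ and the remaining single vertices. If a group is $\{u,v\}$ with $u\prec v$ and $v\ne h(u)$, split it into $\{u\},\{v\}$, in this order. The resulting sequence is $B_1,\dots,B_r$. Each block is an interval of $\prec$.

Apart from $(k,1)$, no arc of $\Gamma$ goes to an earlier group. Inside a split group, its only arc is $(v,u)$. Hence a cycle after contraction must use $(k,1)$, and must then travel from the block of $1$ to the block of $k$.

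The only arcs of $\Gamma$ going forward in $\prec$ have the form $(a,h(a))$. So the cycle uses every arc of $h$ between different blocks. Every vertex is an end of such an arc, and therefore $J=[k]$. ∎

### 5.2 The algorithm

For $k\le4$, use brute force. Let $k\ge5$, and assume that all colors are nonempty. Put $\varepsilon=1/(k2^k)$ and
$$\mu(X)=\sum_{a=1}^k\frac{|X\cap V_a|}{|V_a|}.$$
A *box* is a product $X_1\times\dots\times X_k$ with $X_a\subseteq V_a$. Its *cost* is
$$\max_a\mu(X_a)\cdot\bigl(\min_a\mu(X_a)\bigr)^\varepsilon.$$

We repeatedly refine the partition into colors. A *cell* is a box whose sides are parts of the current partition. A cell is *live* if, for every $b\in[k]$, there is a stable set with one vertex from each side except side $b$. These $k$ sets are *witnesses* for the cell.

Stage $s=1,2,\dots$ has four steps.

1. Refine the partition so that the neighborhood of each previously recorded vertex is a union of parts, and $\mu(N(u)\triangle N(v))\le2^{-s}$ whenever $u,v$ lie in one part.
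2. Find the live cells by calls with $k-1$ colors. Record $k$ witnesses for each live cell and a representative of each part.
3. For each recorded vertex, use a call with $k-1$ colors to test whether it belongs to a solution. If so, return that solution.
4. Search for boxes of total cost less than $1/2$ that cover all live cells and whose sides are unions of parts. If they exist, solve the instances given by these boxes recursively and stop.

Costs can be approximated in step 4, provided that we accept every total below $1/2$ and none above $3/4$. The algorithm is correct because every solution lies in a live cell.

For step 1, greedily choose a maximal set of vertices whose neighborhoods are at pairwise distance greater than $2^{-s-1}$, and assign each vertex to a nearest one. By Propositions 1 and 2, the numbers of parts and recorded vertices at stage $s$ are bounded in terms of $s,k,\mathcal G$.

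**Lemma 3.** *The number of stages is bounded in terms of $k$ and $\mathcal G$.*

*Proof of Theorem 3, assuming Lemma 3.* Suppose that $k-1$ colors can be handled with exponent $\gamma\ge4$. The work outside the recursion in step 4 is at most $g(k)\max_a|V_a|^\gamma$ for some function $g$. Define
$$\Phi=\max_a|V_a|^\gamma\cdot\prod_a|V_a|^\varepsilon.$$
Passing to a box multiplies $\Phi$ by at most its cost. The values of $\Phi$ in the recursive calls therefore sum to at most $3\Phi/4$. The total time is at most $4g(k)\Phi\le4g(k)n^{\gamma+2^{-k}}$. Finally, $4+\sum_{k\ge5}2^{-k}<4.1$. ∎

### 5.3 Proof of Lemma 3

Suppose that there are instances with $k$ colors that pass arbitrarily many stages without stopping. We take a limit of these runs and find a cover of small cost in it.

**The limit.** Pass to a diagonal subsequence on which, for every $s$, the following finite data through stage $s$ are eventually constant:

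- the inclusion relations among parts, and the live cells;
- the witnesses, the representatives, and the parts containing them;
- the adjacencies among recorded vertices, and between each recorded vertex and the parts of later stages.

We may also assume that, for all parts $X,Y$, the numbers $\mu(X)$ and
$$e(X,Y)=(\mu\times\mu)\{(u,v)\in X\times Y:uv\in E(G)\}$$
converge.

Let $\Omega_a$ be the compact metrizable space of decreasing sequences of parts of color $a$, one from each stage. Let $\Omega$ be the disjoint union of these spaces. Each part is now a clopen set. The limiting values of $\mu$ define a Borel measure with $\mu(\Omega_a)=1$.

Each recorded vertex $v$ determines a point of $\Omega$ and a clopen set $N(v)$. Another recorded vertex is adjacent to $v$ exactly when its point lies in $N(v)$. Every finite set of recorded vertices induces a graph in $\mathcal G$. By step 3, it contains no solution.

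A *tuple* is an element of $\prod_a\Omega_a$. Let $A$ be the compact set of tuples whose cells are live at every stage. We use two notions of smallness.

- A set of tuples is *negligible* if it has countable covers of arbitrarily small total cost by boxes with measurable sides.
- It is *thin* if there is a null set $Z\subseteq\Omega$ containing a coordinate of each of its tuples.

Both properties are preserved by countable unions, and thin sets are negligible. A tuple *avoids* $Z$ if it has no coordinate in $Z$.

**Claim 3.1.** *The set $A$ is not negligible.*

*Proof.* Otherwise, outer regularity gives a cover by open boxes of total cost less than $1/2$. Each open box is an increasing union of clopen boxes. By compactness, we obtain a finite cover by clopen boxes, still of total cost less than $1/2$. Their sides are finite unions of parts.

The unions of the live cells at successive stages form a decreasing sequence of compact sets with intersection $A$. Hence the cover contains all live cells of some stage. All sufficiently late instances in our sequence would have stopped by that stage. ∎

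A *partial solution* is a nonempty stable set $R$ of recorded vertices with distinct colors. Its set $J$ of colors is a proper subset of $[k]$. For a tuple $o$, let $D(R,o)$ be the loopless digraph on $[k]$ with an arc $(a,b)$ when $o_b\in N(v)$ for the vertex $v\in R$ of color $a$.

**Claim 3.2.** *There are a cell $B$ and a compact, non-negligible set $K\subseteq A\cap B$ with the following property. If $o\in K$ and $R$ is a partial solution in the sides of $B$ with color set $J$, then $D(R,o)$ has an arc leaving $J$, and $D(R,o)[J]$ is loose.*

*Proof.* The first conclusion holds for every $o\in A$. Otherwise, take a sufficiently late cell containing $o$ and a witness omitting a color of $J$. Its vertices with colors outside $J$ extend $R$ to a solution.

For the second, delete from $A$ every cell whose intersection with $A$ is negligible. There are countably many cells. The remaining set $A^*$ is therefore nonempty and compact, and its nonempty intersections with cells are non-negligible. We show that $K=A^*\cap B$ works for some cell $B$ meeting $A^*$.

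If not, we can choose decreasing cells $B^i$, partial solutions $R^i$ in $B^i$, and tuples $o^i\in A^*\cap B^i$ that violate the second conclusion. We choose $B^{i+1}$ to contain $o^i$ and to belong to a stage after $R^i$ was recorded.

For $j>i$, a vertex $v\in R^i$ is then adjacent to the vertex of color $b$ in $R^j$ exactly when $o_b^i\in N(v)$. Pass to an infinite subsequence on which the color set and this pattern, including loops, are constant. It realizes a strong digraph with at least three vertices. The vertices used are distinct as in Claim 2.1. This contradicts the hypothesis on $\mathcal G$. ∎

We will show that $K$ is negligible, which is the desired contradiction.

**Limit neighborhoods.** For $x\in\Omega$, let $v_s(x)$ be the representative of its part at stage $s$. Define
$$N(x)=\limsup_s N(v_s(x)).$$
The relation $y\in N(x)$ is Borel. By step 1 and the Borel–Cantelli lemma, the sets $N(v_s(x))$ converge almost everywhere. Thus every recorded vertex $v$ in the same stage-$s$ part as $x$ satisfies
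$$\mu(N(v)\triangle N(x))\le2^{-s}.\tag{3}$$

Approximating by representatives gives $\int_X\mu(N(x)\cap Y)\,d\mu(x)=e(X,Y)$ for all parts $X,Y$. Since $e$ is symmetric, the relation $y\in N(x)$ is symmetric almost everywhere.

For tuples $q,o$, let $D(q,o)$ have the arcs $(a,b)$ with $a\ne b$ and $o_b\in N(q_a)$.

Fix $q\in A$. Its cell at each stage has at most $k^2$ witness vertices. By (3) and Borel–Cantelli, there is a null set $Z(q)$ with the following property. For each $y\notin Z(q)$, at all sufficiently late stages, every such witness vertex $v$ of color $a$ satisfies
$$y\in N(v)\iff y\in N(q_a).$$
Call a tuple *generic over $q$* if it avoids $Z(q)$.

**Claim 3.3.** *Let $q^1,\dots,q^r,o\in K$, each generic over all earlier tuples in this list. Let $J_1,\dots,J_r$ be disjoint proper subsets of $[k]$. There are recorded vertices $v_a$ of color $a$ in the sides of $B$, for $a\in\bigcup_iJ_i$, such that:*

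- *each set $\{v_a:a\in J_i\}$ is stable;*
- *for $a\in J_i$, $b\in J_j$, and $i<j$, the vertices $v_a,v_b$ are adjacent exactly when $(a,b)\in D(q^i,q^j)$;*
- *for $a\in J_i$ and $b\ne a$, we have $o_b\in N(v_a)$ exactly when $(a,b)\in D(q^i,o)$.*

*Proof.* For $i=1,\dots,r$ in turn, take the vertices with colors in $J_i$ from one witness of a cell containing $q^i$. Choose its stage after that of $B$ and all previously used stages. Also choose it late enough that the preceding equivalence holds for all coordinates of all later tuples. ∎

Taking $r=1$ and applying Claim 3.2 shows that $D(q,o)$ is critical whenever $q,o\in K$ and $o$ is generic over $q$. Write $h(q,o)=h(D(q,o))$, with a dummy value when the digraph is not critical.

**Positions.** For $q,q'\in K$, define
$$\rho(q,q')=\inf\{\mu(Z):h(q,o)=h(q',o)\text{ for all $o\in K$ avoiding }Z\}.$$
This is a pseudometric. By (3), it is at most $k2^{1-s}$ for tuples in one stage-$s$ cell. Identifying tuples at distance zero therefore gives a continuous map $\pi$ from $K$ onto a compact metric space. We call $\pi(q)$ the *position* of $q$.

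If $\rho(q,q')=0$, then $h(q,o)=h(q',o)$ for all $o\in K$ outside a thin set. To see this, take the upper limit of sets $Z$ with summable measures.

The next claim says that one coordinate nearly determines the position.

**Claim 3.4.** *There are an integer $m$ and a Borel null set $Z^*$ such that, for every $x\in\Omega$, the tuples of $K$ that avoid $Z^*$ and have $x$ as a coordinate occupy fewer than $m$ positions.*

*Proof.* Let $m$ be large enough that every coloring of the pairs from $[m]$ by ordered pairs of digraphs on $[k]$ has a homogeneous set of size $2k$.

Fix $c\in[k]$ and $\delta>0$. A *fan* is a list of $m$ tuples of $K$ with the same $c$-th coordinate and pairwise distances greater than $\delta$. It suffices to find a null set that no fan entirely avoids. We can then take the union of these sets over all $c$ and rational $\delta$.

Suppose there is no such set. Then there are fans $(q^{s,1},\dots,q^{s,m})$, for $s=1,2,\dots$, whose members are generic over all members of earlier fans.

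By Ramsey's theorem, we may assume that $D(q^{s,i},q^{s',j})$ depends only on $i,j$ whenever $s<s'$. Retain $2k$ indices, renumbered as $[2k]$, such that
$$D(q^{s,i},q^{s',j})=
\begin{cases}C&\text{if }i<j,\\ C'&\text{if }i>j\end{cases}
\qquad(s<s').\tag{4}$$
Both $C$ and $C'$ are critical. The in-neighbors of $c$ in (4) do not depend on $j$, and its out-neighbors do not depend on $i$. Hence Lemma 2 applies. Let $B_1,\dots,B_r$ and $\Gamma$ be as in that lemma.

Pass to a further subsequence so that, for each $i$, all tuples $q^{s,i}$ lie in one sufficiently late cell. By (3), the union of the sets
$$N(q_a^{s,i})\triangle N(q_a^{1,i})\quad\text{and}\quad Z(q^{s,i})
\qquad(s,a\in[k],\ i\in[2k])$$
then has measure less than $\delta$. Since $\rho(q^{1,k},q^{1,k+1})>\delta$, some $o\in K$ avoids this union and distinguishes these two tuples. Thus $O_i=D(q^{s,i},o)$ is critical and independent of $s\in[k]$, and
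$$h(O_k)\ne h(O_{k+1}).\tag{5}$$

For an increasing sequence $\iota=(i_1,\dots,i_r)$ in $[2k]$, define a digraph $O_\iota$ by giving each vertex of $B_l$ its out-neighborhood from $O_{i_l}$. We show that $O_\iota$ is critical.

Let $\emptyset\ne J\subsetneq[k]$. By Lemma 2, we can give the blocks distinct times $s_l\in[k]$ so that every arc of $\Gamma[J]$ goes from a later time to an earlier one. Apply Claim 3.3 to the tuples $q^{s_l,i_l}$ in order of time, with color sets $B_l\cap J$.

By (4), an edge between two chosen vertices would give an arc of $\Gamma[J]$ going forward in time. So the chosen vertices form a partial solution. Claim 3.2 shows that $O_\iota[J]$ is loose and that $O_\iota$ has an arc leaving $J$. As $J$ was arbitrary, $O_\iota$ is critical.

Every increasing sequence can be changed into $(1,\dots,r)$ one entry at a time while staying increasing. Each change affects at most two out-neighborhoods. By Lemma 1, all the digraphs $O_\iota$ have the same Hamiltonian cycle $h$.

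For $j\in\{k,k+1\}$ and every $l$, some increasing sequence has $i_l=j$. Hence $O_j$ contains every arc $(a,h(a))$. So $h(O_k)=h=h(O_{k+1})$, contradicting (5). ∎

**Claim 3.5.** *The set of tuples with any given position is thin.*

*Proof.* Suppose that the position of $q^0$ is a counterexample. Then, for some cycle $h$, the set
$$P=\{o\in K:\pi(o)=\pi(q^0),\ h(q^0,o)=h\}$$
is not thin.

Call a Borel set $Y\subseteq\Omega$ a *support* if all tuples of $P$ outside a thin set have all their coordinates in $Y$. Supports are closed under countable intersections. Thus there is a support $Y$ of minimum measure, and it is contained in every other support up to a null set. Put $Y_a=Y\cap\Omega_a$.

For $q\in P$, we have $h(q,o)=h$ for all $o\in P$ outside a thin set. These tuples satisfy $o_{h(a)}\in N(q_a)$. By minimality of $Y$,
$$\mu(Y_{h(a)}\setminus N(q_a))=0\qquad(q\in P,\ a\in[k]).$$
By minimality again, $\mu(Y_{h(a)}\setminus N(x))=0$ for almost every $x\in Y_a$. Symmetry and Fubini's theorem now give $\mu(Y_{h^{-1}(a)}\setminus N(x))=0$ for almost every $x\in Y_a$.

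As $P$ is not thin, we can choose $q\in P$ whose coordinates have both properties. We can then choose $o\in P$, generic over $q$, with both $o_{h(a)}$ and $o_{h^{-1}(a)}$ in $N(q_a)$ for all $a$. The digraph $D(q,o)$ contains $h$ and its reverse, so it is not critical. This is a contradiction. ∎

**The cover.** Let $K'$ consist of the tuples of $K$ that avoid $Z^*$, and fix $\eta>0$.

By Claim 3.5, for each position there is an open set of measure at most $\eta$ containing a coordinate of every tuple with that position. The tuples of $K$ that avoid this open set form a compact set. So the same open set works for all nearby positions.

By compactness, we can partition the positions into finitely many Borel sets $\Pi_l$, each with an open set $U_l$ of measure at most $\eta$ that contains a coordinate of every tuple in $\pi^{-1}(\Pi_l)$.

Let $L_l$ be the set of all coordinates of tuples in $K'\cap\pi^{-1}(\Pi_l)$. It is analytic, and hence measurable. By Claim 3.4, each point belongs to fewer than $m$ of these sets. Therefore
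$$\sum_l\mu(L_l)\le mk.$$

For each $l$ and $a$, take the box whose $a$-th side is $L_l\cap U_l\cap\Omega_a$ and whose other sides are $L_l\cap\Omega_b$. These boxes cover $K'$. Their total cost is at most
$$\sum_l k\,\mu(L_l)\,\eta^\varepsilon\le mk^2\eta^\varepsilon.$$
Since $\eta$ was arbitrary, $K'$ is negligible. The set $K\setminus K'$ is thin, so $K$ is negligible as well. This contradicts Claim 3.2 and proves Lemma 3. ∎

## 6 Dichotomies for running time

Theorems 2 and 3 solve Independent Stable Set in time $f(k)\cdot n^5$ on every class satisfying the hypotheses of Theorem 3. Closure under disjoint union is not needed for this. Here are two examples.

- An arc between distinct vertices of $D$ gives a semi-induced half graph or co-matching in $D\langle t\rangle$. So the result applies whenever these patterns have bounded order, in particular to graphs with no $K_{d,d}$ subgraph.
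- Interval graphs realize no strong digraph with at least two vertices. In a representation of $D\langle t\rangle$ with $t>|V(D)|$, two rows have their leftmost intervals in the same column $a$. Whichever of these intervals ends first misses all other columns of the other row. So no arc leaves $\{a\}$ or no arc enters it.

**Theorem 4.** *Let $\mathcal G$ be hereditary and closed under disjoint union.*

1. *The two-matroid version is solvable in time $f(k)\cdot n^5$ if $\mathcal G$ realizes no strong digraph with at least two vertices.*
2. *Suppose that $\mathcal G$ omits some half graph or is closed under adding false twins. Independent Stable Set is solvable in time $f(k)\cdot n^5$ if $\mathcal G$ is obstruction-free.*

*In both cases, if the condition on realized digraphs fails, then no algorithm uses only $f(k)\cdot n^{o(k)}$ oracle calls.*

*Proof.* The lower bounds follow from Theorem 1, and part 1 follows from Theorems 2 and 3. For part 2, it suffices to show that an obstruction-free $\mathcal G$ satisfying either assumption realizes no strong digraph $D$ with at least three vertices. Suppose that it does.

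The vertex sets of the cycles of $D$ form a chain. So the largest cycle is Hamiltonian, and some vertex $v$ lies on all cycles. Take an arc of the Hamiltonian cycle that avoids $v$. It is single, and its ends have no loops. Hence $\mathcal G$ contains all half graphs.

Next, add a false twin of every vertex in column $v$ of $D\langle t\rangle$. This gives $D'\langle t\rangle$, where $D'$ is strong and has a copy $v'$ of $v$. The Hamiltonian cycle of $D$ and its copy through $v'$ are incomparable, so $D'$ is an obstruction. Hence $\mathcal G$ is not closed under adding false twins. Both assumptions fail, a contradiction. ∎

Large half graphs contain induced claws and four-cycles. Part 2 therefore classifies all hereditary classes of claw-free or chordal graphs that are closed under disjoint union.

Finally, let $C_n^r$ denote the $r$-th power of the cycle on $n$ vertices.

**Theorem 5.** *Let $\mathcal G$ be a hereditary class that, for every $\ell\ge2$, omits $C_{\ell t}^{t-1}$ for some $t\ge2$. Then Stable Set on $\mathcal G$ can be solved in time $f(k)\cdot n^6$.*

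*Proof.* Add the input vertices one at a time. After each addition, test for a stable set of size $k$, and stop at the first success. Every tested graph belongs to the class $\mathcal G_k$ of graphs in $\mathcal G$ with stability number at most $k$.

A digraph realized by $\mathcal G_k$ has a loop at every vertex. If it is strong and has at least two vertices, a shortest cycle of length $\ell\ge2$ induces a directed cycle $D$ with all loops. The map $(a,i)\mapsto at-i\pmod{\ell t}$ identifies $D\langle t\rangle$ with $C_{\ell t}^{t-1}$, contrary to the hypothesis.

So Theorem 3 applies to $\mathcal G_k$. Each of the at most $n$ tests is an instance of the list problem and takes time $f(k)\cdot n^5$. ∎

For example, if $r\ge4$ divides $t$ and $\ell<r\le2\ell$, then $r$ equally spaced vertices of $C_{\ell t}^{t-1}$ induce a hole. Theorem 5 thus applies as soon as the holes of lengths $4,8,16,\dots$ are forbidden.

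## 7 Conclusion

For hereditary classes closed under disjoint union, we have classified the oracle complexity of Independent Stable Set and the fixed-parameter tractability of its two-matroid version.

For one matroid, we have not determined the running time on obstruction-free classes that realize a strong digraph with at least three vertices. By Theorem 2, the problem is FPT on such a class exactly when Rainbow-Stable Set is, so the remaining question involves no oracle.

It would also be interesting to remove closure under disjoint union and to obtain an explicit bound in Lemma 3. The questions of [5] about matroids given by linear representations are not addressed here.

## References

1. É. Bonnet, N. Bousquet, P. Charbit, S. Thomassé, and R. Watrigant, *Parameterized complexity of Independent Set in H-free graphs*, arXiv:1810.04620.
2. N. Bousquet, A. Lagoutte, Z. Li, A. Parreau, and S. Thomassé, *Identifying codes in hereditary classes of graphs and VC-dimension*, SIAM J. Discrete Math. 29 (2015).
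3. J. Dreier, N. Mählmann, and S. Siebertz, *The parameterized complexity of Independent Set and more when excluding a half-graph, co-matching, or matching*, arXiv:2602.07606.
4. G. Fabiański, M. Pilipczuk, S. Siebertz, and S. Toruńczyk, *Progressive algorithms for domination and independence*, arXiv:1811.06799.
5. F. V. Fomin, P. A. Golovach, T. Korhonen, and S. Saurabh, *Stability in graphs with matroid constraints*, arXiv:2404.03979.
6. D. Haussler, *Sphere packing numbers for subsets of the Boolean n-cube with bounded Vapnik–Chervonenkis dimension*, J. Combin. Theory Ser. A 69 (1995).
7. D. A. Hoang, *Maximum Independent Set in even-hole-free graphs in polynomial time*, arXiv:2612.42143.
8. E. Husić, S. Thomassé, and N. Trotignon, *The Independent Set problem is FPT for even-hole-free graphs*, IPEC 2019.
9. P. M. Jensen and B. Korte, *Complexity of matroid property algorithms*, SIAM J. Comput. 11 (1982).
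10. L. Lovász, *The matroid matching problem*, in Algebraic Methods in Graph Theory, North-Holland, 1981.
11. L. Lovász and B. Szegedy, *Regularity partitions and the topology of graphons*, in An Irregular Mind, Springer, 2010.
12. M. Naor, L. J. Schulman, and A. Srinivasan, *Splitters and near-optimal derandomization*, FOCS 1995.
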